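\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
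\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Teich}{\operatorname{\mathsf{Teich}}}
\newcommand{\Per}{\operatorname{\mathsf{Per}}}
\newcommand{\Perspace}{\operatorname{\mathbb{P}\mathsf{er}}}
\newcommand{\Kah}{\operatorname{Kah}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Contraction centers and their fibers\\[2mm]
in families of symplectic varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.8\linewidth}\small
{\bf Abstract}\\
Amerik and Verbitsky proved that the center of a birational contraction of a hyperk\"ahler manifold, its rational curves and the fibers of the contraction are stable under deformation, with restrictions on $b_2$, on the dimension of the contracted face, on the Picard number and on the singularities of the fibers. We remove all these restrictions and strengthen the conclusion. Any two contractions associated with the same face of the K\"ahler cone are identified by one real analytic map which is biholomorphic on every fiber, extends from each fiber to a holomorphic symplectomorphism of a neighbourhood, and induces real analytic isomorphisms of the Barlet spaces. More generally, we consider flat families of contractions $X_t\to Y_t$ of compact symplectic varieties, possibly singular and non-K\"ahler, and show that such identifications exist if and only if $b_2(Y_t)$ is constant.
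\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Faces of the K\"ahler cone and their Teichm\"uller spaces}

Let $M$ be a hyperk\"ahler manifold, by which we mean a compact K\"ahler irreducible holomorphically symplectic manifold. We write $\Teich$ for the connected component of its Teichm\"uller space containing the given complex structure $I_0$. The Beauville--Bogomolov--Fujiki form $q$ is used to view classes of curves as elements of $H^2(M,\Q)$. Inside the positive cone, the K\"ahler cone $\Kah(I)$ of any $I\in\Teich$ is bounded by hyperplanes orthogonal to certain negative classes, the {\bf MBM classes} (Section \ref{sec_MBM}).

A face $F$ of the closure of $\Kah(I_0)$ will be called {\bf big} if it contains a class of positive square. The only other non-zero faces are isotropic rays. The orthogonal complement $N$ of a big face in $H^{1,1}(M,\R)$ is rational and negative definite. Let $\Delta^+$ be the set of MBM classes in $N$ which are positive on $\Kah(I_0)$.

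\begin{definition}\label{def_TeichF}
The space $\Teich_F$ consists of all $I\in\Teich$ such that
\begin{itemize}
\item[(a)] $N$ is of type $(1,1)$ on $(M,I)$;
\item[(b)] the nef classes orthogonal to $N$ form a face $F_I$ with $\dim F_I=\dim F$;
\item[(c)] all $z\in\Delta^+$ are positive on $\Kah(I)$.
\end{itemize}
\end{definition}

This space was introduced in \cite{AV4}.\footnote{In \cite[Subsection 4.2]{AV4} condition (c) is imposed on a basis of $N$ given by walls through $F$. This is the same condition if $F$ lies on no other wall. In general, (c) is what makes the space generically Hausdorff, as it is meant to be there.} When $F$ is a wall $z^\bot$ with $z\in\Delta^+$, it is the space $\Teich_z^{\min}$ of complex structures on which $z$ is extremal.

For each $I\in\Teich_F$ there is a bimeromorphic morphism
\[ f_I:\ (M,I)\longrightarrow Y_I \]
onto a normal K\"ahler space, contracting exactly the curves with class in $N$. For projective $(M,I)$ this comes from Kawamata's base point free theorem. For $\dim F\geq3$ it is proved in \cite[Corollary 5.9]{BL1} and \cite[Theorem 4.6]{AV4}. The remaining cases follow from a recent theorem of Hacon and Xie \cite{HX}. The exceptional set $Z_I$ of $f_I$ is the {\bf contraction center}, or {\bf full MBM locus}. We denote by $B_I$ the Barlet space of rational curves with class in $N$ and their degenerations. A rational curve is {\bf minimal} if all components of its deformation space have dimension $\dim_\C M-2$ at this curve.

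\subsection{MBM loci and locally trivial deformations}

Amerik and Verbitsky \cite[Theorems 1.8--1.10]{AV4} proved three statements about these objects, all for $b_2(M)>5$.
\begin{itemize}
\item If $\dim F\geq3$, the pairs $((M,I),Z_I)$, $I\in\Teich_F$, are real analytically isomorphic.
\item If $I,I'\in\Teich_z^{\min}$ do not have maximal Picard number, there is a homeomorphism $Z_I\to Z_{I'}$ which preserves rational curves and induces a homeomorphism $B_I\to B_{I'}$. It can be taken stratified smooth and bi-Lipschitz.
\item Under the same assumption, this homeomorphism is bimeromorphic on the fibers of the contraction, and biholomorphic on the normal ones.
\end{itemize}
The first statement rests on the theorem of Bakker and Lehn \cite{BL1} that the varieties $Y_I$ form a locally trivial family. The other two combine Thom--Mather theory with the density of mapping class group orbits. That method does not reach the structures of maximal Picard number, whose orbits are closed, and it does not produce real analytic maps (see \cite[Remark 6.5]{AV4}).

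Later Soldatenkov and Verbitsky \cite{SV} found a holomorphic version of Moser's isotopy, an analytic counterpart of the formal results of \cite{KV}. They deduced that a center which is contracted to a point is rigid together with its symplectic neighbourhood. This is a local statement, and when $f_I(Z_I)$ has positive dimension the local isomorphisms do not glue in general. The problem is to assemble them into a global map without losing holomorphy along the fibers.

\subsection{Main results of this paper}

\begin{theorem}\label{thm_main}
Let $M$ be any hyperk\"ahler manifold, $F$ a big face of its K\"ahler cone, and $I,I'\in\Teich_F$ any two complex structures, with holomorphic symplectic forms $\Omega,\Omega'$. Then there are real analytic isomorphisms
\[ h:\ (M,I)\to(M,I'),\qquad g:\ Y_I\to Y_{I'},\qquad f_{I'}\circ h=g\circ f_I, \]
with the following properties.
\begin{itemize}
\item[(i)] The map $h$ is isotopic to the identity, and $h(Z_I)=Z_{I'}$.
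\item[(ii)] For every $y\in Y_I$, the map $h:f_I^{-1}(y)\to f_{I'}^{-1}(g(y))$ is biholomorphic. It extends to a biholomorphism between neighbourhoods of these fibers which identifies $\Omega$ with $\Omega'$ and $f_I$ with $f_{I'}$.
\item[(iii)] The map $C\mapsto h(C)$ is a real analytic isomorphism between the Barlet spaces of cycles, of any dimension, contained in a fiber. It preserves rational curves and minimal rational curves. In particular, it gives real analytic isomorphisms of $B_I$ with $B_{I'}$ and of their incidence varieties.
\end{itemize}
\end{theorem}

The preprint \cite{HX} is needed only to know that $f_I$ exists when $\dim F\leq2$. Once the contractions are given, we compare them without ergodic theory or stratifications. The theorem fails for faces which are not big, and for general $I'$ the map $h$ cannot be holomorphic on any irreducible subvariety not contained in a fiber (Subsection \ref{sub_closing}).

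A pair $(h,g)$ of the kind we construct is called a {\bf gauge equivalence} (Definition \ref{def_gauge}). Locally over the contracted variety, $h$ is obtained from a holomorphic family of symplectomorphisms by letting the parameter depend real analytically on the image point. This implies both (ii) and (iii). Theorem \ref{thm_main} is deduced from the following criterion, in which nothing is assumed to be smooth, K\"ahler or locally trivial.

\begin{theorem}\label{thm_family}
Let $\Phi:\cX\to\cY$ be a flat family of contractions $f_t:X_t\to Y_t$ of compact symplectic varieties over a connected complex manifold $B$ (Definition \ref{def_family}). The following are equivalent.
\begin{itemize}
\item[(i)] The number $b_2(Y_t)$ does not depend on $t$.
\item[(ii)] Each point of $B$ has a neighbourhood $B'$ such that, for all $t\in B'$, the class $[\Omega_t]\in H^2(Y_t,\C)$ is the restriction of a class on $\cY|_{B'}$.
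\item[(iii)] All the contractions $f_t$ are gauge equivalent.
\end{itemize}
\end{theorem}

Thus the real analytic type of the center and of the Barlet spaces, and the holomorphic type of all fibers, are constant as soon as one Betti number is. We also obtain two corollaries of Theorem \ref{thm_main}. Let $\Teich_F^-$ be defined like $\Teich_F$, with the sign in (c) reversed.

\begin{corollary}\label{cor_flop}
For $I\in\Teich_F$ and $I'\in\Teich_F^-$ there is a real analytic isomorphism $(M,I)\to(M,I')$ which takes $Z_I$ to $Z_{I'}$ and maps each fiber of $f_I$ antiholomorphically and isomorphically onto a fiber of $f_{I'}$. In particular, this applies to the two sides of the flop across a wall.
\end{corollary}

\begin{corollary}\label{cor_finite}
Assume that $b_2(M)\geq5$. Then the contractions of the manifolds $(M,I)$, $I\in\Teich$, onto K\"ahler spaces fall into finitely many gauge equivalence classes. Up to isomorphism, only finitely many complex spaces occur as their fibers.
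\end{corollary}

The proof has two parts. In Section \ref{sec_loctriv} we show that $\Phi$ is a symplectic product locally over $\cY$. This is Moser's argument, as in \cite{SV}, carried over to singular flat families. In Section \ref{sec_real} we glue the local trivializations by Cartan's Theorem B, an idea taken from \cite[Section 5]{AV4}. The new point there is to correct them only by Hamiltonian vector fields whose real analytic coefficients are functions on $\cY$. Such coefficients are constant along the fibers of $\Phi$, so on each fiber the resulting flow agrees with a holomorphic Hamiltonian flow.

\section{Symplectic varieties}

\subsection{Contractions and the second cohomology}

A map of reduced complex spaces is {\bf real analytic} if, in local embeddings, it is the restriction of a real analytic map. A {\bf small neighbourhood} of a point is the intersection of the space with a sufficiently small ball around this point in a local embedding. It is Stein and contractible.

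\begin{definition}
A {\bf symplectic variety} is a connected normal complex space $X$ with a closed non-degenerate holomorphic 2-form $\Omega$ on $X_\reg$ which extends holomorphically to a resolution. A {\bf contraction} is a proper bimeromorphic morphism $f:X\to Y$ onto a normal space.
\end{definition}

A contraction is an isomorphism over the complement of a subset of codimension at least two, so $Y$ is again symplectic. We use the letter $\Omega$ for both forms. Symplectic varieties have rational singularities (\cite[Proposition 1.3]{Be}, \cite[Theorem 3.4]{BL2}), and hence are Cohen--Macaulay. The next lemma is standard; for (a), compare \cite[12.1.3]{KM} and \cite[Lemma 2.1]{BL1}.

\begin{lemma}\label{lem_top}
Let $Y$ be a compact complex space with rational singularities.
\begin{itemize}
\item[(a)] Let $f:X\to Y$ be proper and bimeromorphic, where $X$ has rational singularities. Then $f^*:H^2(Y,\C)\to H^2(X,\C)$ is injective, and its image consists of the classes vanishing on all contracted curves.
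\item[(b)] If $U\subset Y$ is a small neighbourhood, then $U_\reg$ is connected and $H^1(U_\reg,\C)=0$.
\item[(c)] The restriction $H^2(Y,\C)\to H^2(Y_\reg,\C)$ is injective.
\end{itemize}
\end{lemma}

\pf (a) Since $R^if_*\cO_X=0$ for $i>0$, the exponential sequence gives $R^1f_*\Z=0$ and $R^2f_*\Z=R^1f_*\cO_X^*$. By the Leray spectral sequence, $f^*$ is injective and its image consists of the classes vanishing on all fibers. By this injectivity and Hironaka's Chow lemma, we may replace $X$ with a resolution projective over $Y$. An integral class vanishing on the contracted curves then restricts on each fiber to the Chern class of a numerically trivial line bundle on a projective scheme, which is torsion.

(b) Connectedness follows from normality. Take a resolution $\tilde U\to U$ in which the complement of $U_\reg$ is a normal crossing divisor $\bigcup E_i$. We have $H^1(\tilde U,\cO)=0$ and $H^1(\tilde U,\Q)=H^1(U,\Q)=0$. Hence $H^1(U_\reg,\Q)$ is the kernel of $\bigoplus\Q E_i\to H^2(\tilde U,\Q)$. A divisor $\sum a_iE_i$ with trivial integral class is the divisor of a meromorphic function. This function is invertible on $U_\reg$, hence on $U$, and so all $a_i$ vanish.

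(c) For $j:Y_\reg\to Y$, part (b) gives $j_*\C=\C$ and $R^1j_*\C=0$. Apply the Leray spectral sequence. \epf

On a resolution of a compact symplectic variety $Y$, the form $\Omega$ is closed and vanishes on all curves. By (a), its class comes from a unique class $[\Omega]\in H^2(Y,\C)$. This class does not depend on the resolution and is compatible with pullback by contractions.

\subsection{Families and vector fields}\label{sub_fields}

\begin{definition}\label{def_family}
A {\bf family of symplectic varieties} over a complex manifold $B$ is a flat proper morphism $\pi:\cY\to B$, with a holomorphic relative 2-form $\Omega$ on the smooth locus $\cY^\sm$ of $\pi$, such that each fiber $(Y_t,\Omega_t)$ is a symplectic variety. A {\bf family of contractions} is a morphism $\Phi:\cX\to\cY$ of two such families over $B$ such that each $f_t:X_t\to Y_t$ is a contraction identifying the two symplectic forms.
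\end{definition}

By flatness, $\cY$ is normal and Cohen--Macaulay, and $\cY\setminus\cY^\sm$ has codimension at least two. Therefore a holomorphic vector field on the smooth locus of an open set $U\subset\cY$ extends to $U$ as a derivation of $\cO_U$. In particular, each $\phi\in\cO(U)$ has a {\bf Hamiltonian vector field} $\xi_\phi$ on $U$. It is tangent to the fibers of $\pi$ and satisfies $\iota_{\xi_\phi}\Omega=d\phi$ along them. The field $\xi_{\phi\circ\Phi}$ is a lift of $\xi_\phi$ to $\Phi^{-1}(U)$.

We shall integrate vector fields on reduced complex spaces which are locally of the form $\zeta=\sum a_k\xi_k$. Here the $\xi_k$ are holomorphic vector fields and the $a_k$ are complex-valued real analytic functions, possibly depending on time and on parameters. A {\bf trajectory} is a solution of $\dot\gamma=\zeta(\gamma)$, written in local embeddings in $\C^m$. Extend the $a_k$ to the ambient space, and extend the $\xi_k$ to holomorphic fields preserving the ideal of our space. Along an ambient solution, generators of this ideal satisfy a linear homogeneous differential equation. So a solution which starts in our space stays there.

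It follows that trajectories exist locally, are unique, and depend real analytically on the initial point and the parameters. The dependence is holomorphic if the $a_k$ are holomorphic in these variables. If two such fields are related by a proper map, a trajectory upstairs exists as long as its image does.

\subsection{Gauge equivalences}

\begin{definition}\label{def_gauge}
Let $f:X\to Y$ and $f':X'\to Y'$ be contractions of symplectic varieties $(X,\Omega)$ and $(X',\Omega')$. A {\bf gauge equivalence} is a pair of real analytic isomorphisms $h:X\to X'$, $g:Y\to Y'$ with $f'h=gf$ which has the following local form. Each point of $Y$ has a neighbourhood $U$, with a real analytic map $s$ from $U$ to an open set $S\subset\C^l$ and holomorphic maps
\[ G:\ U\times S\to Y',\qquad H:\ f^{-1}(U)\times S\to X', \]
such that
\begin{itemize}
\item[(1)] for each $\sigma\in S$, the map $G_\sigma=G(\cdot,\sigma)$ is an open embedding, and $H_\sigma$ is a biholomorphism $f^{-1}(U)\to f'^{-1}(G_\sigma(U))$ covering $G_\sigma$, with $H_\sigma^*\Omega'=\Omega$;
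\item[(2)] $h(x)=H_{s(f(x))}(x)$ for all $x\in f^{-1}(U)$.
\end{itemize}
\end{definition}

In particular, on the fiber $f^{-1}(y)$ the map $h$ coincides with the holomorphic symplectomorphism $H_{s(y)}$.

\begin{remark}\label{rem_equiv}
This is an equivalence relation. For a composition, use $H'_{\sigma'}\circ H_\sigma$ and the map $(s,s'\circ g)$, after shrinking $U$ and $S$. For the inverse, note that $(G,\mathrm{id}_S)$ and $(H,\mathrm{id}_S)$ are injective holomorphic maps of normal spaces of equal dimension, hence open embeddings. So the maps $H_\sigma^{-1}$ locally form a holomorphic family, and we use it with $s\circ g^{-1}$.
\end{remark}

\section{MBM classes and birational contractions}\label{sec_MBM}

Let $M$ be hyperk\"ahler, and let
\[ \Perspace=\{p\in\mathbb PH^2(M,\C)\ |\ q(p,p)=0,\ q(p,\bar p)>0\} \]
be its period space. The positive cone of $I\in\Teich$ depends only on the period $p=\Per(I)$; we denote it by $\Pos(p)$. The MBM classes form a set of negative classes in $H^2(M,\Q)$ which depends only on the component $\Teich$, and is invariant under monodromy and non-zero rational scalars \cite[Section 5]{AV1}. We use the global Torelli theorem in the following form.

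\begin{theorem}\label{thm_Torelli}
(\cite{Hu}, \cite{V1}, \cite{Lo}, \cite[Theorem 5.16]{Ma}, \cite[Theorem 6.2]{AV1}) The map $\Per:\Teich\to\Perspace$ is a surjective local biholomorphism. The map $I\mapsto\Kah(I)$ is a bijection from $\Per^{-1}(p)$ to the set of connected components of $\Pos(p)\setminus\bigcup z^\bot$, where $z$ runs over the MBM classes orthogonal to $p$.
\end{theorem}

The next statement is a special case of the transcendental base point free theorem. For a class in the interior of a face of dimension at least three, it already follows from \cite[Corollary 5.9]{BL1}; see \cite[Proposition 1.3]{Ph}.

\begin{theorem}\label{thm_HX}
(Hacon--Xie, \cite[Theorem 1.4]{HX}) Let $X$ be a hyperk\"ahler manifold and $\alpha\in H^{1,1}(X,\R)$ a nef class with $q(\alpha,\alpha)>0$. Then there is a contraction $f:X\to Y$ onto a K\"ahler space such that $\alpha$ is the pullback of a K\"ahler class.
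\end{theorem}

For a contraction $f$ of $X$, let $N(f)\subset H^{1,1}(X,\R)$ be the span of the classes of the contracted curves, and $F(f)$ the set of nef classes orthogonal to $N(f)$.

\begin{corollary}\label{cor_faces}
The map $f\mapsto F(f)$ is a bijection from the contractions of $X$ onto K\"ahler spaces to the big faces. The orthogonal complement of $F(f)$ in $H^{1,1}(X,\R)$ is $N(f)$, and $f$ contracts exactly the curves with class in $N(f)$.
\end{corollary}

\pf The set $F(f)$ is a face, since curves are non-negative on nef classes. By \cite[Lemma 3.3]{HP}, the real $(1,1)$-classes orthogonal to $N(f)$ are the pullbacks of Bott--Chern classes on $Y$. The pullbacks of K\"ahler classes thus form a non-empty open subset of $N(f)^\bot\cap H^{1,1}(X,\R)$. They are nef, have positive square, and vanish exactly on the contracted curves. This proves that $F(f)$ is big, as well as the second assertion.

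Given a big face $F$, apply Theorem \ref{thm_HX} to a class $\alpha$ in its relative interior. Then $\alpha$ is also in the relative interior of $F(f)$, so $F(f)=F$. Finally, the fibers of a contraction are connected and Moishezon, so it is determined by the curves it contracts. \epf

This gives the contractions $f_I$ of the Introduction, with $N(f_I)=N$.

\section{Periods and locally trivial deformations}\label{sec_loctriv}

In this section and the next, unless stated otherwise, $B$ is a disc with coordinate $t$, and $\pi:\cY\to B$ is a family of symplectic varieties of dimension $2n$.

\begin{definition}
A {\bf closed extension} of $\Omega$ over an open set $U\subset\cY$ is a closed holomorphic 2-form $\hat\Omega$ on $U^\sm=U\cap\cY^\sm$ which restricts to $\Omega_t$ on each fiber. Its {\bf Moser field} is the unique holomorphic vector field $v$ on $U$ with $v(t)=1$ and $\iota_v\hat\Omega=0$.
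\end{definition}

The flow of $v$ preserves $\hat\Omega$. It therefore identifies a neighbourhood of any point of $U\cap Y_0$ with a product $V\times B'$, where $V\subset Y_0$ is open, $B'$ is a disc, and the relative form does not depend on $t$. Two closed extensions differ by $\theta\wedge dt$, where $\theta$ is a relative 1-form closed along the fibers. The Moser field of $\hat\Omega+d\phi\wedge dt$ is $v+\xi_\phi$.

\begin{proposition}\label{prop_Moser}
Assume that each class $[\Omega_t]\in H^2(Y_t,\C)$ is the restriction of a class in $H^2(\cY,\C)$. Then $\Omega$ has a closed extension near every point $y\in\cY$. In particular, the family is locally trivial.
\end{proposition}

\pstep We may assume that $\pi(y)=0$, and shrink $B$ when necessary. A star will denote the part of a space lying over $B^*=B\setminus\{0\}$. Take a resolution $r:\tilde\cY\to\cY$ which is an isomorphism over $\cY_\reg$ and such that $D=r^{-1}(\Sing\cY)$ is a simple normal crossing divisor. The map $\tilde\pi=\pi r$ is proper. So we may assume that $\tilde\pi$ and its restrictions to the components of $D$ are submersions over $B^*$. Then $r_t:\tilde Y_t\to Y_t$ is a resolution for $t\neq0$. Since $R^1r_{t*}\cO=0$, the sequence $0\to\cO_{\tilde\cY}\to\cO_{\tilde\cY}\to\cO_{\tilde Y_t}\to0$ and Nakayama's lemma give $R^1r_*\cO=0$ on $\cY^*$.

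The form $r^*\Omega$ extends to a holomorphic relative form $\tilde\Omega$ on $\tilde\cY^*$. Indeed, near a smooth point of $D$ there are coordinates $(z_1,\dots,z_{2n},t)$ with $D=\{z_1=0\}$. The negative Laurent coefficients of $r^*\Omega$ in $z_1$ vanish for each $t$, because $Y_t$ is symplectic. The singular points of $D$ are handled by Hartogs' theorem.

\step{2} Let $U$ be a small neighbourhood of $y$. We construct a closed extension over $U^*$. This set is Stein, so for $\tilde U^*=r^{-1}(U^*)$ we have
\begin{equation}\label{eq_H1}
H^1(\tilde U^*,\cO)=0.
\end{equation}
Let $\cZ^p$ be the sheaf of relative holomorphic $p$-forms on $\tilde\cY^*$ which are closed along the fibers. The relative Poincar\'e lemma gives exact sequences
\[ 0\to\cZ^1\to\Omega^1_{\tilde\cY^*/B^*}\to\cZ^2\to0,\qquad
0\to\tilde\pi^{-1}\cO_B\to\cO\to\cZ^1\to0. \]
The two connecting maps send $\tilde\Omega$ to a class
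\[ c\in H^2(\tilde\cY^*,\tilde\pi^{-1}\cO_B)=H^0(B^*,R^2\tilde\pi_*\C\otimes\cO_B). \]
The equality holds because $\tilde\pi$ is smooth and proper over the Stein manifold $B^*$. Up to sign, $c$ is the section $t\mapsto r_t^*[\Omega_t]$. By assumption it takes values in the trivial flat subbundle generated by $r^*H^2(\cY,\C)$. Hence $c$ is a finite sum $\sum c_k(t)\,r^*b_k$, with $c_k\in\cO(B^*)$ and $b_k\in H^2(\cY,\C)$.

Since $U$ is contractible, $c$ vanishes on $\tilde U^*$. By \eqref{eq_H1}, the map $H^1(\tilde U^*,\cZ^1)\to H^2(\tilde U^*,\tilde\pi^{-1}\cO_B)$ is injective. Therefore $\tilde\Omega$ is the fiberwise differential of a relative 1-form $\lambda$ on $\tilde U^*$. By \eqref{eq_H1} and the sequence
\[ 0\to\cO\,dt\to\Omega^1_{\tilde\cY^*}\to\Omega^1_{\tilde\cY^*/B^*}\to0, \]
the form $\lambda$ lifts to an absolute holomorphic 1-form $\hat\lambda$. Then $\hat\Omega=d\hat\lambda$ is a closed extension over $U^*$.

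\step{3} It remains to remove the singularity of $\hat\Omega$ along $U_0=U\cap Y_0$. Put $\Sigma=\Sing U_0$, and let $j:U^*\to U\setminus\Sigma$ be the inclusion. Consider the sheaf of principal parts $\cP=j_*\cO_{U^*}/\cO_{U\setminus\Sigma}$. It is supported on $U_0\setminus\Sigma$. The principal parts of functions of $t$ alone form a subsheaf $P\subset\cP$, which is constant on $U_0\setminus\Sigma$.

Near a point $x\in U_0\setminus\Sigma$ the family is a product of a polydisc with a disc. There the Poincar\'e lemma with a parameter gives a closed extension. Applied once more, it shows that this extension differs from $\hat\Omega$ by $d\phi_x\wedge dt$, with $\phi_x$ holomorphic for $t\neq0$. Thus
\begin{equation}\label{eq_local}
\hat\Omega-d\phi_x\wedge dt\quad\text{is holomorphic at }x.
\end{equation}
If $d\phi\wedge dt$ is holomorphic at $x$, integration along the fibers shows that $\phi$ is the sum of a function holomorphic at $x$ and a function of $t$. Hence the solutions $\phi_x$ of \eqref{eq_local} define a global section of $\cP/P$.

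By Lemma \ref{lem_top} (b), $H^1(U_0\setminus\Sigma,P)=0$, so this section lifts to $\cP$. Next, Scheja's theorem \cite{Sch} says that $H^1(U,\cO)\to H^1(U\setminus\Sigma,\cO)$ is bijective if $\cO_U$ has depth at least $\dim\Sigma+3$. Here the depth is $2n+1$ and $\dim\Sigma\leq2n-2$. So $H^1(U\setminus\Sigma,\cO)=0$, and our section lifts further to a function $\phi\in\cO(U^*)$. By \eqref{eq_local}, $\hat\Omega-d\phi\wedge dt$ is a closed extension over $U$. \epf

\begin{remark}
Depth arguments of this kind are familiar from Namikawa's work on deformations of symplectic varieties. Local triviality was known for all flat deformations of projective $\Q$-factorial terminal symplectic varieties \cite{Na2}, and for the deformations of contractions studied in \cite{BL1,BL2}. The use of the extension theorem for forms in the next proof follows \cite[Lemma 5.3]{AV4}.
\end{remark}

\begin{proposition}\label{prop_lift}
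Let $\Phi:\cX\to\cY$ be a family of contractions, and $v$ a Moser field on an open set $U\subset\cY$.
\begin{itemize}
\item[(a)] The field $v$ lifts to a Moser field $\tilde v$ on $\Phi^{-1}(U)$. Over a neighbourhood of any point of $U\cap Y_0$, the two flows identify $\Phi$ with
\begin{equation}\label{eq_chart}
f_0\times\mathrm{id}:\ f_0^{-1}(V)\times B'\longrightarrow V\times B',
\end{equation}
with relative forms independent of $t$.
\item[(b)] Any other Moser field on $U$ is locally of the form $v+\xi_\phi$.
\end{itemize}
\end{proposition}

\pf (a) The space $U$ is locally a product. So it has rational singularities, and $U^\sm=U_\reg$. By the inverse function theorem and properness, $\Phi$ is an isomorphism near any smooth point of $Y_t$ over which $f_t$ is one. Thus $\Phi$ is bimeromorphic.

By \cite[Corollary 1.8]{KS}, a holomorphic form on the regular part of a complex space with rational singularities extends to any resolution. Applying this to a resolution of $\Phi^{-1}(U)$, we see that $\Phi^*\hat\Omega$ is holomorphic on $\Phi^{-1}(U)^\sm$. It is a closed extension, and its Moser field $\tilde v$ lifts $v$, since both statements hold on a dense open set. As $\Phi$ is proper, the flow of $\tilde v$ exists as long as that of $v$ does. This gives \eqref{eq_chart}.

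(b) Work on a product $V\times B'$ with $V$ small. The two closed extensions differ by $\theta\wedge dt$, where $\theta$ is a holomorphic family of closed 1-forms on $V_\reg$. By Lemma \ref{lem_top} (b), integration from a base point gives a holomorphic primitive $\phi$ on $V_\reg\times B'$. It extends to $V\times B'$ by normality. \epf

\section{Hamiltonian connections and real analytic geometry}\label{sec_real}

Let $\overline\cY$ be the complex conjugate space. Holomorphic functions on $\cY\times\overline\cY$ restrict to real analytic functions on the diagonal. We need a version of Grauert's theorem on Stein neighbourhoods \cite{Gr}, and recall the argument because $\cY$ is singular.

\begin{lemma}\label{lem_Stein}
There is a Stein open set $T\subset\cY\times\overline\cY$ which contains the part of the diagonal lying over a smaller disc $\{|t|<\delta\}$.
\end{lemma}

\pf Let $K=\pi^{-1}(\{|t|\leq\delta\})$. Choose finitely many local embeddings $e_i:U_i\to\C^{m_i}$ and smooth functions $\chi_i\geq0$ with compact support in $U_i$, such that $\sum\chi_i>0$ on $K$. Put
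\[ \rho(y,y')=\sum_i\chi_i(y)\chi_i(y')\,|e_i(y)-e_i(y')|^2. \]
On $U_i\times\overline{U}_i$, with the conjugate structure on the second factor, the function $|e_i(y)-e_i(y')|^2$ differs from $|e_i(y)|^2+|e_i(y')|^2$ by a pluriharmonic function. It also vanishes to second order on the diagonal. Hence, in a chart $e_i$ with $\chi_i(y)>0$, the Levi form of $\rho$ at $(y,y)$ is positive definite.

So the diagonal of $K$ has a relatively compact neighbourhood $T_0$, near the closure of which $\rho$ is strictly plurisubharmonic and vanishes only on the diagonal. Choose $\epsilon>0$ with $\rho>\epsilon$ on $\partial T_0\cap(K\times K)$. Let $T\subset T_0$ be given by $\rho<\epsilon$, $|t|<\delta$, $|t'|<\delta$. Then
\[ (\epsilon-\rho)^{-1}+(\delta^2-|t|^2)^{-1}+(\delta^2-|t'|^2)^{-1} \]
is a strictly plurisubharmonic exhaustion of $T$. By Narasimhan's theorem \cite{Nar}, $T$ is Stein. \epf

\begin{theorem}\label{thm_gauge}
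Let $\Phi:\cX\to\cY$ be a family of contractions over a disc, with $\cY$ as in Proposition \ref{prop_Moser}. Then for all small $\tau\in B$ there are gauge equivalences $(h_\tau,g_\tau)$ from $f_0$ to $f_\tau$. They depend real analytically on $\tau$, and $h_0$ is the identity.
\end{theorem}

\pstep We construct a connection. Let $\cG\subset T_\cY$ be the $\cO_\cY$-submodule generated by the Hamiltonian fields. If $z_1,\dots,z_m$ are the coordinates of a local embedding, then $\xi_\phi=\sum\frac{\partial\phi}{\partial z_k}\xi_{z_k}$. So $\cG$ is locally generated by the $\xi_{z_k}$, and is coherent.

By Proposition \ref{prop_Moser}, $\cY$ is covered by open sets $U_i$ carrying Moser fields $v_i$. By Proposition \ref{prop_lift} (b), the differences $v_i-v_j$ form a \v Cech cocycle with values in $\cG$. Let $p:T\to\cY$ be the first projection, with $T$ as in Lemma \ref{lem_Stein}. Since $H^1(T,p^*\cG)=0$, there are sections $\eta_i$ of $p^*\cG$ over $p^{-1}(U_i)$ with $p^*(v_i-v_j)=\eta_j-\eta_i$.

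Shrink $B$ and evaluate the $\eta_i$ on the diagonal. The fields $v_i+\eta_i$ then glue to a vector field $w$ on $\cY$, which is locally of the form
\[ w=v_i+\sum_ka_k\,\xi_{z_k},\qquad a_k\text{ real analytic}. \]
It lifts to the field
\[ \tilde w=\tilde v_i+\sum_k(a_k\circ\Phi)\,\xi_{z_k\circ\Phi} \]
on $\cX$. The local expressions for $\tilde w$ agree, because they are continuous and agree on the dense set where $\Phi$ is an isomorphism.

\step{2} We integrate these fields as in Subsection \ref{sub_fields}. Let $\tau\in B$. Along a trajectory of $\tau w$ one has $\dot t=\tau$. By properness, the trajectory starting at $y\in Y_0$ exists up to time $1$, and ends at a point $g_\tau(y)\in Y_\tau$. Its position at time $u\in[0,1]$ is $g_{u\tau}(y)$. In the same way $\tau\tilde w$ defines $h_\tau:X_0\to X_\tau$, and $f_\tau h_\tau=g_\tau f_0$. These maps are real analytic, also in $\tau$. The backward flows give their real analytic inverses.

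\step{3} We check the local form required in Definition \ref{def_gauge}. Cover $Y_0$ by finitely many charts $V\times B'$ as in \eqref{eq_chart}, and let $z=(z_1,\dots,z_m)$ embed $V$ in $\C^m$. Since $\xi_t=0$, the fields $\xi_{z_k}$ generate $\cG$ on the chart, and they do not depend on $t$. Taking the charts small enough, we have
\[ w=\frac\partial{\partial t}+\sum_ka_k\,\xi_{z_k}, \]
where the $a_k$ and $\xi_{z_k}$ extend to an ambient open subset of $\C^m\times B'$. By compactness of $Y_0$, for all small $\tau$ each trajectory $g_{u\tau}(y)$, $u\in[0,1]$, stays in one chart.

Fix such a $\tau$, a point $y_0\in Y_0$, and a chart containing its trajectory. By the ambient flow, the functions $\tau a_k(g_{u\tau}(y))$ are restrictions of real analytic functions of $(u,z)$, defined near $[0,1]\times\{z(y_0)\}$. Complexifying them in $z$, we get
\begin{equation}\label{eq_freeze}
\tau a_k(g_{u\tau}(y))=\beta_k(u,s(y)),\qquad s(y)=\big(z(y),\overline{z(y)}\big),
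\end{equation}
for $y$ near $y_0$. Here $\beta_k(u,\sigma)$ is real analytic, and holomorphic in $\sigma$ on a neighbourhood $S\subset\C^{2m}$ of $s(y_0)$.

Now regard $\sigma$ as an independent parameter, and consider the time-dependent holomorphic Hamiltonian
\[ \psi_{u,\sigma}=\sum_k\beta_k(u,\sigma)\,z_k\ \in\ \cO(V). \]
Let $G_\sigma$ be the time one map of its flow on $V$, and $H_\sigma$ the time one map of the flow of $\psi_{u,\sigma}\circ f_0$ on $f_0^{-1}(V)$. By \eqref{eq_freeze}, for $\sigma=s(y_0)$ the trajectory of $y_0$ is the projection of $g_{u\tau}(y_0)$ to $V$, so it exists up to time $1$. Hence, after shrinking $S$, the map $G$ is defined and holomorphic on $U\times S$, for a neighbourhood $U$ of $y_0$ with $s(U)\subset S$. By properness of $f_0$, the map $H$ is defined and holomorphic on $f_0^{-1}(U)\times S$, and $H_\sigma$ maps $f_0^{-1}(U)$ isomorphically onto $f_0^{-1}(G_\sigma(U))$. Hamiltonian flows preserve the symplectic form. Identifying $V$ with $V\times\{\tau\}\subset Y_\tau$, we obtain condition (1).

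Finally, let $x\in f_0^{-1}(U)$ and $y=f_0(x)$. The curve $h_{u\tau}(x)$ lies over $g_{u\tau}(y)$. Along it, the coefficients $\tau a_k\circ\Phi$ of $\tau\tilde w$ therefore take the values $\beta_k(u,s(y))$. So its projection to $f_0^{-1}(V)$ is a trajectory for the Hamiltonian $\psi_{u,s(y)}\circ f_0$. By uniqueness of trajectories, $h_\tau(x)=H_{s(y)}(x)$, which is condition (2). \epf

\noindent{\bf Proof of Theorem \ref{thm_family}:} Clearly (iii) implies (i).

Assume (i) and fix a point $0\in B$. By properness, over a neighbourhood $B'$ of $0$ there are classes $b_1,\dots,b_k\in H^2(\cY|_{B'},\C)$ restricting to a basis of $H^2(Y_0,\C)$. By Lemma \ref{lem_top} (c), the dual basis is represented by compact cycles in $(Y_0)_\reg$. As $\pi$ is a submersion near these cycles, they can be moved to all nearby fibers. Hence the classes $b_i|_{Y_t}$ are linearly independent for $t$ near $0$. By (i) they span $H^2(Y_t,\C)$, which gives (ii).

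Assume (ii). This condition is preserved by base change to a disc. By Theorem \ref{thm_gauge} and Remark \ref{rem_equiv}, the gauge equivalence class of $f_t$ is locally constant, hence constant, on every holomorphic disc in $B$. Any two points of $B$ are joined by a chain of discs, and (iii) follows. \epf

\begin{remark}\label{rem_isotopy}
The equivalences just obtained are compositions of maps $h_\tau^{\pm1}$. If $\cX$ is a smooth family with a differentiable trivialization $\cX=M\times B$, they are therefore isotopic to the identity of $M$.
\end{remark}

\section{Applications to the families of MBM loci}

\subsection{Barlet spaces}

Let $f:X\to Y$ be a contraction of a compact symplectic variety. Denote by $\cB_d(f)$ the set of non-zero $d$-cycles of $X$ whose support lies in a single fiber. The pairs $(C,y)$ with $|C|\subset f^{-1}(y)$ form an analytic set, the relative cycle space \cite[Chapter 4]{BM}. Since $Y$ is compact, $\cB_d(f)$ is a closed analytic subset of the Barlet space of $X$.

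\begin{proposition}\label{prop_Barlet}
A gauge equivalence $(h,g)$ from $f$ to $f'$ induces a real analytic isomorphism $\cB_d(f)\to\cB_d(f')$, $C\mapsto h(C)$, and a real analytic isomorphism of the incidence varieties. For each $C$, a biholomorphism between neighbourhoods takes $C$ to $h(C)$.
\end{proposition}

\pf Let $\nu:\cB_d(f)\to Y$ send a cycle to its image point. This map is continuous, and we claim that it is holomorphic. Let $\phi$ be a holomorphic function near $\nu(C_0)$. In a scale adapted to $C_0$, the nearby cycles form an analytic family of branched covers of a polydisc, of some degree $k>0$. The trace of $\phi\circ f$ over a fixed point of the polydisc is holomorphic in $C$, and it equals $k\,\phi(\nu(C))$. This proves the claim.

Take $U,S,s,H$ as in Definition \ref{def_gauge}. By Barlet's direct image theorem with parameters \cite[Chapter 4]{BM}, the image of an analytic family of compact cycles under a holomorphic family of maps is an analytic family. So $(C,\sigma)\mapsto H_\sigma(C)$ is a holomorphic map $\nu^{-1}(U)\times S\to\cB_d(f')$. Since
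\[ h(C)=H_{s(\nu(C))}(C), \]
the map $C\mapsto h(C)$ is real analytic, and the last assertion holds. The same argument applies to $h^{-1}$. The map $(x,C)\mapsto(h(x),h(C))$ identifies the incidence varieties. \epf

\subsection{Proof of Theorem \ref{thm_main}}

Let $W=N^\bot\subset H^2(M,\R)$, a rational subspace of signature $(3,\dim F-1)$. Put $\Perspace_N=\Perspace\cap\mathbb P(W_\C)$ and $\Teich_N=\Per^{-1}(\Perspace_N)$. The space $\Perspace_N$ is the Grassmannian of oriented positive planes in $W$, so it is a connected complex manifold. Let $\Perspace_N^\circ$ be the set of its points which are orthogonal to no non-zero rational class of $W$. It is the complement of countably many hypersurfaces, hence dense and connected.

\begin{proposition}\label{prop_open}
Every $I\in\Teich_F$ has a neighbourhood $B$ in $\Teich_N$ which is contained in $\Teich_F$. For all $I'\in B$ there is a gauge equivalence from $f_I$ to $f_{I'}$ isotopic to the identity, for any choice of the two symplectic forms.
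\end{proposition}

\pstep Let $B\subset\Teich_N$ be a small ball with center $0=I$. Let $\cX=M\times B\to B$ be the restriction of the Kuranishi family, with a relative symplectic form $\Omega$. Since $R^1f_{I*}\cO=0$, the morphism $f_0=f_I$ extends, after shrinking $B$, to $\Phi:\cX\to\cY$ with $\cY$ flat and proper over $B$ \cite[Proposition 11.4]{KM}.

Small flat deformations of a compact K\"ahler variety with rational singularities are normal and K\"ahler \cite[Proposition 5]{Na1}. Also, $\Phi$ is an isomorphism near a general point of $Y_0$. So we may assume that each $f_t$ is a contraction onto a K\"ahler space. Then $\Phi$ is an isomorphism outside a subset of $\cY$ of codimension at least two, and $\Omega$ descends to $\cY^\sm$ by Hartogs' theorem. Thus $\Phi$ is a family of contractions.

\step{2} We verify condition (ii) of Theorem \ref{thm_family}. Shrinking $B$, we may assume that all classes in $H^2(Y_0,\C)$ extend to $\cY$. For $t\in B$, the class $[\Omega_t]\in H^2(M,\C)$ is orthogonal to $N=N(f_0)$. By Lemma \ref{lem_top} (a) it equals $f_0^*(b|_{Y_0})$ for some $b\in H^2(\cY,\C)$. The class $\Phi^*b$ restricts to the same element of $H^2(M,\C)$ on all fibers, so $f_t^*(b|_{Y_t})=[\Omega_t]$. As $f_t^*$ is injective, $b|_{Y_t}$ is the class of the symplectic form of $Y_t$.

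By Theorem \ref{thm_family} and Remark \ref{rem_isotopy}, each $f_t$ is gauge equivalent to $f_0$ by a map isotopic to the identity. To rescale a symplectic form, apply the same two statements to the constant family over $\C$ with the relative form $e^t\Omega$.

\step{3} These equivalences take contracted curves to contracted curves of the same class, so $N(f_t)=N$. By Corollary \ref{cor_faces}, the structure $I_t$ satisfies conditions (a) and (b) of Definition \ref{def_TeichF}, and $f_t$ is the contraction of the face $F_{I_t}$. Shrinking $B$, choose K\"ahler classes $\kappa_t$ depending continuously on $t$. For $z\in\Delta^+$ the function $q(z,\kappa_t)$ has no zeros, by Theorem \ref{thm_Torelli}. So it stays positive, which is condition (c). \epf

\begin{lemma}\label{lem_connected}
The space $\Teich_F$ is connected.
\end{lemma}

\pf Let $p\in\Perspace_N^\circ$. The MBM classes orthogonal to $p$ are the elements of $\pm\Delta^+$. Consider the convex set
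\begin{equation}\label{eq_chamber}
K_p=\{\kappa\in\Pos(p)\ |\ q(z,\kappa)>0\text{ for all }z\in\Delta^+\}.
\end{equation}
Let $c\in N$ be the orthogonal projection of a K\"ahler class of $I_0$. For any $\alpha\in W\cap\Pos(p)$ we have $\alpha+\epsilon c\in K_p$ for small $\epsilon>0$. So $K_p$ is non-empty, and it is a connected component of the complement to the MBM hyperplanes.

By Theorem \ref{thm_Torelli}, exactly one $I$ with period $p$ satisfies condition (c), namely the one with $\Kah(I)=K_p$. It satisfies (b) as well, because the closure of $K_p$ contains $W\cap\Pos(p)$. Thus $\Per:\Teich_F\to\Perspace_N$ is bijective over $\Perspace_N^\circ$. It is a local homeomorphism by Proposition \ref{prop_open}. The preimage of $\Perspace_N^\circ$ is therefore connected and dense in $\Teich_F$. \epf

\noindent{\bf Proof of Theorem \ref{thm_main}:} Gauge equivalence by a map isotopic to the identity is an equivalence relation on $\Teich_F$. Its classes are open by Proposition \ref{prop_open}, so by Lemma \ref{lem_connected} there is only one class.

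Let $(h,g)$ be such an equivalence from $f_I$ to $f_{I'}$. It identifies the unions of the fibers of positive dimension, which gives (i). Property (ii) is contained in Definition \ref{def_gauge}. Property (iii) follows from Proposition \ref{prop_Barlet}, because an irreducible curve with class in $N$ lies in a fiber, and rationality and minimality depend only on a neighbourhood of the curve. \epf

\subsection{Proofs of the corollaries and closing remarks}\label{sub_closing}

\noindent{\bf Proof of Corollary \ref{cor_flop}:} The conjugate structure $-I'$ lies on a twistor line through $I'$, so it belongs to $\Teich$. Its K\"ahler cone is $-\Kah(I')$, hence $-I'\in\Teich_F$. The contraction $f_{-I'}$ is the complex conjugate of $f_{I'}$. Now apply Theorem \ref{thm_main} to $I$ and $-I'$. \epf

\noindent{\bf Proof of Corollary \ref{cor_finite}:} First, $N$ is spanned by MBM classes. Indeed, suppose that $c'\in N$ is orthogonal to $\Delta^+$. Take $I\in\Teich_F$ with period $p\in\Perspace_N^\circ$, and $\alpha\in W\cap\Pos(p)$. By \eqref{eq_chamber}, both classes $\alpha\pm\epsilon c'$ are nef for small $\epsilon$. So $c'$ vanishes on the contracted curves. These span $N$, and hence $c'=0$.

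For $b_2\geq5$ the squares of primitive integral MBM classes are bounded \cite{AV2,AV3}. Since $N$ is negative definite, it contains finitely many such classes, and a basis made of them has one of finitely many Gram matrices. Tuples of lattice vectors with a given non-degenerate Gram matrix form finitely many orbits of the orthogonal group of the lattice \cite[Satz 30.2]{Kn}. The monodromy group has finite index in this group \cite{V1}. Hence there are finitely many pairs $(N,\Delta^+)$ up to the action of the mapping class group, and the first assertion follows from the proof of Theorem \ref{thm_main}.

Each $Y_I$ is a finite union of connected symplectic leaves (\cite[Theorem 2.3]{Ka}, \cite[Theorem 3.4]{BL2}). Two points of a leaf are joined by a chain of local Hamiltonian flows. These flows lift to $(M,I)$, so the fibers over one leaf are isomorphic. \epf

We finish by showing that Theorem \ref{thm_main} is sharp in several respects. First, the fibers are the largest subvarieties on which $h$ can be holomorphic.

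\begin{proposition}
Let $I,I'\in\Teich_F$ have different periods, with $\Per(I')\in\Perspace_N^\circ$. Let $h:(M,I)\to(M,I')$ be a continuous map homotopic to the identity. If $h$ is holomorphic on a closed irreducible subvariety $A\subset(M,I)$, then $f_I(A)$ is a point.
\end{proposition}

\pf Let $\tilde A\to A$ be a K\"ahler resolution. The pullback $\mu:W\to H^2(\tilde A,\R)$ is a morphism of rational Hodge structures both for $I$ and for $I'$. For $I'$ the Hodge structure $W$ is irreducible: any substructure, or else its orthogonal complement in $W$, is of type $(1,1)$, and hence zero. So $\mu$ is injective or zero. If it were injective, both periods would equal $\mu^{-1}(H^{2,0}(\tilde A))$. Thus $\mu=0$, and a K\"ahler class of $Y_I$ pulls back to zero on $\tilde A$. \epf

\begin{remark}
The space $\Teich_F$ cannot be enlarged. Suppose that $I'\in\Teich$ has a contraction onto a K\"ahler space which is gauge equivalent to $f_I$, $I\in\Teich_F$, by a map isotopic to the identity. Then $I'$ satisfies (a) and (b) by Corollary \ref{cor_faces}. A positive multiple of each $z\in\Delta^+$ is the class of an effective curve on $(M,I)$ \cite[Section 5]{AV1}. Its components are contracted, so it is carried to a curve on $(M,I')$. This gives (c), and $I'\in\Teich_F$.
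\end{remark}

\begin{remark}
The face has to be big. Elliptic K3 surfaces with a section and irreducible fibers form a connected family, in which the fiber class spans an isotropic face. The rational curves orthogonal to it are the singular fibers. A general member has 24 nodal fibers, while the surface $y^2=x^3+b(t)$, with $b$ general of degree 12, has 12 cuspidal ones.

Also, Theorem \ref{thm_family} does not extend to Calabi--Yau varieties. A quintic threefold with one node and its smoothings all have $b_2=1$, but they are not homeomorphic.
\end{remark}

\end{document}
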